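\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Stability of Capillary Waves in Finite Depth]{ORBITAL STABILITY AND INSTABILITY OF PERIODIC CAPILLARY WAVES ON WATER OF FINITE DEPTH}
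\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic capillary waves found by Kinnersley in 1976, as solutions of the full two-dimensional water wave equations over a flat bed and under perturbations of the same period. Depth and amplitude are arbitrary, and the profile may overhang. Firstly, we prove that a wave is conditionally orbitally stable in the energy norm if the momentum increases along the branch of waves with the same mean depth. Secondly, we prove that it is spectrally and nonlinearly unstable if the momentum decreases. At each depth this decides all but finitely many waves, and both cases occur. If the depth is at least one wavelength, the branch is stable until the profile touches itself. If the depth is less than $\pi/8$ wavelengths, the largest waves are unstable. The proofs combine a penalized Lyapunov function with a nondegeneracy argument taken from the theory of minimal surfaces. The conclusions persist under weak gravity.
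\end{abstract}

\maketitle

\section{Introduction}

The stability of periodic traveling waves is by now well understood for many models of Korteweg-de Vries type. For the water wave equations, from which those models are derived, the rigorous theory deals mostly with small waves, and large waves have mainly been treated numerically. Capillary waves are a natural place to go further, because they are known explicitly at every amplitude. They were found by Crapper \cite{crapper} on deep water and by Kinnersley \cite{kin} on water of finite depth.

In this paper, we determine which of Kinnersley's waves are stable under the flow of
\begin{equation}\label{ww}
\left\{\begin{array}{l}
\Delta\varphi=0\ \mbox{ in }\Omega(t),\qquad \varphi_y=0\ \mbox{ on }\{y=0\},\\[1mm]
v_n=\partial_n\varphi,\qquad \varphi_t+\frac12|\nabla\varphi|^2+\varkappa=B(t)\ \mbox{ on }\Gamma(t).
\end{array}\right.
\end{equation}
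The fluid fills the region $\Omega(t)$ between the bed $\{y=0\}$ and a smooth embedded curve $\Gamma(t)$, which is $2\pi$-periodic in $x$ and need not be a graph. Here $v_n$ is the outward normal velocity of $\Gamma(t)$, $\varkappa$ is its curvature (positive at a crest), and $B$ depends only on time. Density and surface tension are equal to one. We take the potential $\varphi$ to be periodic. This is no restriction, since the circulation is conserved and can be removed by a Galilean transformation.

System \eqref{ww} conserves the energy, the momentum and the mean depth,
\begin{equation}\label{cons}
\E=\frac1{4\pi}\int_\Omega|\nabla\varphi|^2+\ell,\qquad \I=\frac1{2\pi}\int_\Omega\varphi_x,\qquad \M=\frac1{2\pi}\int_\Omega1,
\end{equation}
where the integrals are taken over one period and $2\pi\ell$ is the length of one period of $\Gamma$.

We use conformal coordinates, and write $\la\cdot\ra$ for the mean over a horizontal period. There are a unique $h>0$ and a unique conformal map $z$ of the strip $D_h=\{w=\alpha+i\beta;\ 0<\beta<h\}$ onto $\Omega$ such that $z-w$ is $2\pi$-periodic, is real on $\R$ and has mean zero. Put
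$$
f=\frac{\sqrt{z_w}}{\la\sqrt{z_w}\ra},\qquad g(\alpha)=\re f(\alpha+ih)-1,\qquad \psi(\alpha)=\varphi(z(\alpha+ih)),
$$
and normalize $\varphi$ by $\la\psi\ra=0$. The state of the fluid is then the point
$$
U=(g,h,\psi)\in X:=L^2_0\times\R\times H^{1/2}_0 .
$$
Smooth states obtained in this way are called \emph{physical}. The space $X$ is the energy space. Its norm controls the potential in the Dirichlet norm and the surface in $W^{1,1}$, hence uniformly. Horizontal translations act by $T_rU=(g(\cdot-r),h,\psi(\cdot-r))$.

Kinnersley's waves depend on a modulus $k\in(0,1)$ and on $h\in(0,b)$, where $b=\pi K'/K$. They travel with speed $c>0$ and are given by
\begin{equation}\label{wave}
z_w=\frac KE\dn^2\Big(\frac{Kw}{\pi},k\Big),\qquad \varphi=c\re(z-w),\qquad c^2=\frac{2K^2k'^2}{\pi E}\sn\Big(\frac{2Kh}{\pi},k'\Big).
\end{equation}
Their mean depth is $h+m$ and their momentum is $cm$, where
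\begin{equation}\label{m}
m=\frac{\pi^4}{4K^2E^2}\sum_{n\geq1}\frac{n\sinh 2nh}{\sinh^2nb}.
\end{equation}
For each $d>0$ and $k\in(0,1)$, exactly one of them has mean depth $d$ (Lemma \ref{lemawave}). We denote it by $\phi_{d,k}$ and its momentum by $I_d(k)$. The wave is physical when $z$ is injective on $\overline{D_h}$.

A traveling wave $\phi$ with speed $c$ and Bernoulli constant $B_0$ is a critical point of
\begin{equation}\label{G}
G=\E-c\,\I-B_0\M .
\end{equation}
Writing $\zeta=(\delta g,\delta h,\delta\psi)$ for a variation, we set
$$
X_\perp=\{\zeta\in X;\ \im\widehat{\delta g}(1)=0\},\qquad \Y=\ker\M'(\phi)\cap\ker\I'(\phi),\qquad \Z=\Y\cap X_\perp .
$$
We work with the first of the following conditions and one of the other two.
\begin{enumerate}
\item[$(H_0)$] $\phi=(g,h,\psi)$ is a physical traveling wave with $g$ even, $\psi$ odd and $\widehat g(1)>0$.
\item[$(H_1)$] The form $G''(\phi)$ is coercive on $\Z$.
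\item[$(H_2)$] The self-adjoint operator which represents $G''(\phi)$ on $\Z$ is invertible, and its negative spectral subspace has dimension one.
\end{enumerate}

We show that $(H_1)$ implies stability and $(H_2)$ implies instability. We then prove that $\phi_{d,k}$ satisfies $(H_1)$ if $I_d'(k)>0$, and $(H_2)$ if $I_d'(k)<0$. This gives our main result, Theorem \ref{main}. The explicit function $I_d$ has finitely many critical points. It is increasing up to the first self-contact of the profile if $d\geq2\pi$, and it is decreasing near $k=1$ for every $d$. For $d<\pi^2/4$ the latter waves are physical.

The stability argument follows Alves, Natali and Pastor \cite{anp}, who adapted the approach of Stuart \cite{st} to periodic waves of KdV type equations. They use the Lyapunov function $G-G(\phi)+\sigma(Q-Q(\phi))^2$, where $Q$ is conserved and $\sigma$ is large. It turns positivity under constraints directly into stability and asks nothing of the Hamiltonian structure. This suits our coordinates, which are not canonical. We use the same device for instability, with one more penalty that is not conserved. The remainder of the nonlinear instability argument follows Grillakis, Shatah and Strauss \cite{gss}.

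In \cite{anp} the spectral information on the Hessian is an assumption. For \eqref{ww} it is the main difficulty, since the Hessian is nonlocal and Sturm's theory does not apply to it. We obtain it from the classical fact that every streamline of \eqref{wave} is itself a possible free surface. This allows us to use a version of the Jacobi field that Shiffman \cite{sh} introduced for minimal annuli. Our version has poles, which we remove by a Darboux transformation.

Let us describe the closest earlier work. Conditional energetic stability of small solitary capillary-gravity waves goes back to Mielke \cite{mielke} and Buffoni \cite{buffoni}; see \cite{vww}, \cite{gui} and \cite{swz} for later results on localized waves. For Crapper's waves, Okamoto and Shoji \cite{os} proved that there is no secondary bifurcation. Nearby waves with gravity were constructed in \cite{aaw}, and also at large finite depth in \cite{db}. The spectrum of Crapper's waves was computed by Hogan \cite{hogan} and by Tiron and Choi \cite{tc}; see \cite{sr} for recent computations with gravity.

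In \cite{bp}, Blyth and P\u{a}r\u{a}u computed the spectrum of Kinnersley's waves on a free sheet and found instabilities with the period of the wave. There the two faces of the sheet move independently, while a rigid bed corresponds to symmetric motions. That stability should change at an extremum of energy and momentum was discovered for gravity waves by Tanaka \cite{tanaka} and explained by Saffman \cite{saffman}; see also \cite{zs}. That argument detects a zero eigenvalue at the extremum, but does not control the rest of the spectrum. To our knowledge, neither stability nor instability had been proved for Kinnersley's waves of finite amplitude.

\begin{remark}
As in \cite{mielke} and \cite{vww}, stability is conditional: the estimate holds as long as the solution exists. We do not decide the finitely many waves with $I_d'(k)=0$, and we do not prove that $I_d$ has only one critical point. Perturbations of longer period and three-dimensional perturbations are not considered.
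\end{remark}

In Section \ref{sec2} we study the second variation at fixed $h$. Section \ref{sec3} derives stability and instability from $(H_1)$ and $(H_2)$. The criterion and its applications are in Section \ref{sec4}, and gravity is added in Section \ref{sec5}.
\bigskip

\noindent\textbf{Notation.} $H^s_0$ is the Sobolev space of real $2\pi$-periodic functions with mean zero, $L_0^2=H^0_0$ and $X^s=H_0^s\times\R\times H_0^s$. The norm of $X$, and of $L_0^2$, is $\|\cdot\|$. As usual, $K$ and $E$ are the complete elliptic integrals of modulus $k$, $k'=\sqrt{1-k^2}$ and $K'=K(k')$. Jacobi functions have modulus $k$ unless another one is displayed. The identities we use for them are in \cite[Chapters XXI and XXII]{ww}.

\section{Positivity of the second variation}\label{sec2}

We first extend the conserved quantities to the energy space. Given $g\in L_0^2$ and $h>0$, put
$$
f(w)=1+\sum_{n\neq0}\frac{\widehat g(n)}{\cosh nh}e^{inw},\qquad F=f(\cdot+ih),\qquad N=\la f^2\ra=1+\sum_{n\ne0}\frac{|\widehat g(n)|^2}{\cosh^2nh},
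$$
and define $z$ by $z_w=f^2/N$ and $\la z-w\ra=0$. This inverts the construction in the introduction. The surface is $Z=z(\cdot+ih)$, and we set $\chi=\re Z-\alpha$. Let $\Lambda_h$ be the Fourier multiplier with symbol $n\tanh nh$, and let $(\psi_1,\psi_2)_h=\la\psi_1\Lambda_h\psi_2\ra$. The associated norm $\|\cdot\|_h$ is equivalent to that of $H_0^{1/2}$.

\begin{lemma}\label{lemasmooth}
The map $(g,h)\mapsto Z-\alpha$ is smooth from $L_0^2\times(0,\infty)$ to $W^{1,1}\cap H^{1/2}$. The formulas
\begin{equation}\label{func}
\ell=\frac{\la|F|^2\ra}{N},\qquad \E=\frac12\|\psi\|_h^2+\ell,\qquad \I=(\psi,\chi)_h,\qquad \M=h+\|\chi\|_h^2
\end{equation}
define smooth translation invariant functions on $\{U\in X;\ h>0\}$, which agree with \eqref{cons} on physical states.
\end{lemma}
\begin{proof}
Write $F=F_0+F_1$, where
$$
F_0=1+2\sum_{n<0}\widehat g(n)e^{in\alpha},\qquad F_1=\sum_{n\neq0}({\rm sgn}\,n-\tanh nh)\,\widehat g(n)e^{in\alpha}.
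$$
The map $(g,h)\mapsto F_1$ is smooth into $L^\infty$. The Cauchy-Schwarz inequality gives Carleman's estimate
$$
\sum_{n\geq0}\frac1{n+1}\Big|\sum_{j=0}^na_ja_{n-j}\Big|^2\leq\Big(\sum_{j\geq0}|a_j|^2\Big)^2,
$$
so $g\mapsto F_0^2$ is a continuous polynomial with values in $H^{-1/2}$. Hence $Z_\alpha=F^2/N$ is smooth with values in $L^1\cap H^{-1/2}$. Since $\la Z-\alpha\ra=ih$, the smoothness statements follow.

The functions $\varphi\circ z$ and $\re(z-w)$ are the harmonic extensions of $\psi$ and $\chi$ with zero normal derivative on $\R$. Therefore \eqref{func} follows from the conformal invariance of the integrals of $|\nabla\varphi|^2$, $\nabla\varphi\cdot\nabla x$ and $|\nabla x|^2$.
\end{proof}

We call $(g,h)$ \emph{regular} if $g$ is smooth and $f$ has no zero in $\overline{D_h}$. Then $Z$ is an immersed curve and $\tau=\log|z_w|$ is harmonic, with $\tau_\beta=0$ on $\R$. We also write $\tau$ for its trace on $\beta=h$. We have $ds=e^\tau d\alpha$ and $\varkappa=e^{-\tau}\Lambda_h\tau$. To a variation $(\delta g,\delta h)$ we associate
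$$
\nu=\im(\delta Z/Z_\alpha),
$$
so that $\delta n=e^\tau\nu$ is the normal displacement of the surface.

\begin{lemma}\label{lemavar}
At a regular point,
\begin{equation}\label{var}
\delta\ell=\la \nu e^\tau\Lambda_h\tau\ra,\qquad \delta\M=\la \nu e^{2\tau}\ra,\qquad \delta h=\la\nu\ra .
\end{equation}
The map $(\delta g,\delta h)\mapsto\nu$ is injective on $L_0^2\times\R$, and every smooth periodic $\nu$ comes from a smooth variation.
\end{lemma}
\begin{proof}
The first two identities are the first variations of the length and of the area $\M=\la\im Z\,\re Z_\alpha\ra$. Next, $\delta Z/Z_\alpha=(\delta z/z_w)(\cdot+ih)+i\,\delta h$. The function $\delta z/z_w$ is holomorphic, periodic and real on $\R$, so its mean is real. This gives the third identity. If $\nu=0$, then $\delta h=0$ and $\delta z/z_w$ is a real constant, which vanishes because $\la\delta z\ra=0$. Thus $\delta g=0$.

Given a smooth $\nu$ with mean zero, let $a$ be holomorphic and periodic in $D_h$, real on $\R$, with $\im a=\nu$ on $\beta=h$. Choose its free real constant so that $\la az_w\ra=0$. The variation $z+\ve az_w$ produces $\nu$. For general $\nu$, add a multiple of the variation $(\delta g,\delta h)=(0,1)$.
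\end{proof}

If $\psi=c\chi$, the potential in the moving frame is $-c\alpha$ and the surface is a streamline. Thus we have a traveling wave when $\varkappa+\frac12c^2e^{-2\tau}$ equals a constant $P$, that is,
\begin{equation}\label{bern}
\Lambda_h\tau-Pe^\tau+Re^{-\tau}=0,\qquad R=\frac{c^2}2 .
\end{equation}
In this case $B_0=P-R$, and \eqref{func} gives
\begin{equation}\label{square}
G=\frac12\|\psi-c\chi\|_h^2+J,\qquad J(g,h):=\ell-P\M+Rh .
\end{equation}
By \eqref{var}, at any regular point,
\begin{equation}\label{dJ}
\delta J=\big\la \nu e^\tau(\Lambda_h\tau-Pe^\tau+Re^{-\tau})\big\ra .
\end{equation}
So regular solutions of \eqref{bern} give critical points of $J$ and $G$, whether or not they are physical.

The next lemma recalls Kinnersley's solution in the form we need. For the map in \eqref{wave}, put
$$
(\xi,\eta)=\frac{2K}\pi(\alpha,\beta),\qquad \eta_0=\frac{2Kh}\pi<2K',\qquad u=\tau-\log\frac{Kk'}E,
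$$
$$
p(\xi)=-k'\frac{\sn\xi}{\cn\xi},\qquad q(\eta)=k'\sn(\eta,k').
$$

\begin{lemma}\label{lemawave}
Let $0<k<1$ and $0<h<b$.
\begin{itemize}
\item[(i)] The point defined by \eqref{wave} is regular, and $\widehat g(n)=\cosh nh/\cosh nb$ for $n\ne0$. The function $\sinh u/\cn\xi$ is smooth and positive for $0\le\eta\le\eta_0$, and
\begin{equation}\label{sep}
u_\xi=p\sinh u,\qquad u_\eta=q\sinh u .
\end{equation}
Equation \eqref{bern} holds with $c$ as in \eqref{wave} and $P=\frac E\pi\sn(\eta_0,k')$.
\item[(ii)] We have $\M=h+m$ and $\I=cm$, and both $\partial_km$ and $\partial_hm$ are positive. For each $d>0$, the equation $h+m=d$ defines $h$ as an analytic function of $k\in(0,1)$, along which $dm/dk>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\dn$ has no zeros or poles in $|\im s|<K'$, and $f=\frac{2K}\pi\dn(Kw/\pi)=\sum_n e^{inw}/\cosh nb$. With $s_1=\xi/2$, $s_2=i\eta/2$ and $S_j=\sn^2s_j$, the addition theorem gives
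$$
k'e^u=\dn(s_1+s_2)\dn(s_1-s_2)=\frac{1-k^2S_1-k^2S_2+k^2S_1S_2}{1-k^2S_1S_2}.
$$
Consequently,
$$
\tanh\frac u2=\frac{1-k'}{1+k'}\,\mathcal X(s_1)\mathcal X(s_2),\qquad \mathcal X(s)=\frac{1-(1+k')\sn^2s}{1-(1-k')\sn^2s}.
$$
By the duplication formulas, $\mathcal X'/\mathcal X=-2k'\sn2s/\cn2s$, and $\mathcal X(s)/\cn2s$ is smooth and positive for real $s$. Also $\mathcal X(s_2)>0$, since $S_2\leq0$. Logarithmic differentiation and Jacobi's imaginary transformation give \eqref{sep}. The second equation in \eqref{sep}, at $\eta=\eta_0$, is \eqref{bern}.

For (ii), the Fourier series of $\dn^2$ reads
\begin{equation}\label{rho}
z_w=1+2\sum_{n\geq1}\rho_n\cos nw,\qquad \rho_n=\frac{\pi^2n}{2KE\sinh nb}=\frac{\pi}{2K'E}\,\frac{nb}{\sinh nb}.
\end{equation}
Hence $\|\chi\|_h^2=\sum_{n\geq1}\rho_n^2\sinh(2nh)/n=m$. Since $K'$, $E$ and $b$ have negative derivatives in $k$, we get $\partial_k\rho_n>0$. Finally, $h+m$ increases from $0$ to $\infty$ as $h$ runs through $(0,b)$. The implicit function theorem yields an analytic solution with $dh/dk<0$, and $m=d-h$.
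\end{proof}

The linearization of \eqref{bern} at fixed $h$ is the operator
$$
\mathcal L=\Lambda_h-Pe^\tau-Re^{-\tau}=\Lambda_h-\frac{2K}{\pi}q(\eta_0)\cosh u .
$$
The following nondegeneracy result is the central step of the paper.

\begin{lemma}\label{lemakey}
Let $v$ be a real periodic function in $L^2$ with $\mathcal Lv\in\spn\{e^\tau,e^{-\tau}\}$. Then $v\in\spn\{1,\partial_\alpha\tau,\partial_k\tau\}$, where $\partial_k$ is taken at fixed $h$ and $\alpha$.
\end{lemma}
\begin{proof}
The three functions have the stated property, by \eqref{bern}. They are independent, because $\partial_\alpha\tau$ is odd and nonzero, while $\partial_k\tau$ is even and, by \eqref{rho}, not constant. Since $\mathcal L1$ is a nonzero multiple of $\cosh u$, it suffices to prove that the solutions of $\mathcal Lv\in\spn\{\sinh u\}$ form a space of dimension at most two.

Such a solution is smooth, as $\Lambda_h$ is elliptic. Extend it harmonically to $0\leq\eta\leq\eta_0$, with $v_\eta=0$ on $\eta=0$. It has period $4K$ in $\xi$. Define
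$$
W=v_\eta-q\,v\cosh u,\qquad S=W_\xi-p\,W\cosh u .
$$
Then $W=0$ on $\eta=0$, and $W$ is a multiple of $\sinh u$ on $\eta=\eta_0$. By \eqref{sep}, $S$ vanishes on both lines, and off the set $\cn\xi=0$,
\begin{equation}\label{S}
S=\sinh u\;\partial_\xi\Big(\frac W{\sinh u}\Big)=\sinh u\;\partial_\xi\partial_\eta\Big(\frac v{\sinh u}\Big).
\end{equation}

\emph{Step 1: an equation for $S$.} For any harmonic function $u$, consider, where $u\neq0$,
$$
\mathcal S(u)=u_{\xi\eta}-u_\xi u_\eta\coth u=\sinh u\;\partial_\xi\partial_\eta\log\Big|\tanh\frac u2\Big| .
$$
The product $u_\xi u_\eta$ is harmonic and $\nabla u\cdot\nabla(u_\xi u_\eta)=|\nabla u|^2u_{\xi\eta}$. It follows that
$$
\Delta\mathcal S(u)=\frac{2|\nabla u|^2}{\sinh^2u}\,\mathcal S(u).
$$
For our wave, $\mathcal S(u)=0$. Apply the identity to $u+\ve v$ and differentiate at $\ve=0$. By \eqref{sep} and \eqref{S}, we obtain
\begin{equation}\label{jacobi}
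\Delta S=2(p^2+q^2)S\qquad\mbox{where }\cn\xi\neq0 .
\end{equation}

\emph{Step 2: removal of the poles.} The function $Y=S\cn\xi$ is smooth on the closed strip. Put $a=\sn\xi\dn\xi/\cn\xi$, the logarithmic derivative of $1/\cn\xi$. One has
$$
a'=p^2+\dn^2\xi,\qquad a'+a^2=1+2p^2 .
$$
So \eqref{jacobi} becomes
\begin{equation}\label{eqY}
\Delta Y+2aY_\xi+(1-2q^2)Y=0 .
\end{equation}
Since $\sn\xi\dn\xi\neq0$ where $\cn\xi=0$, this equation shows that $\widetilde S=Y_\xi/\cn\xi$ is also smooth on the closed strip. It vanishes on both boundary lines. Differentiating \eqref{eqY} in $\xi$, we find
\begin{equation}\label{eqSt}
\Delta\widetilde S=2(p^2-a'+q^2)\widetilde S=2(q^2-\dn^2\xi)\widetilde S .
\end{equation}

\emph{Step 3: $S$ vanishes.} The positive function $\dn\xi$ is the periodic ground state of $-\partial_\xi^2-2\dn^2\xi$, with eigenvalue $-(1+k'^2)$. The function $q$ is the Dirichlet ground state of $-\partial_\eta^2+2q^2$ on $(0,2K')$, with eigenvalue $1+k'^2$. As $\eta_0<2K'$, the first Dirichlet eigenvalue $\mu_0$ of the latter operator on $(0,\eta_0)$ satisfies $\mu_0>1+k'^2$. Multiplying \eqref{eqSt} by $\widetilde S$ and integrating, we get
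$$
0=\iint\big(\widetilde S_\xi^2-2\widetilde S^2\dn^2\xi\big)+\iint\big(\widetilde S_\eta^2+2q^2\widetilde S^2\big)\geq(\mu_0-1-k'^2)\iint\widetilde S^2 .
$$
Thus $\widetilde S=0$, and $Y$ depends only on $\eta$. Now \eqref{eqY} reads $-Y''+2q^2Y=Y$, with Dirichlet conditions. Since $\mu_0>1$, we conclude that $Y=0$ and $S=0$.

\emph{Step 4: reduction to the bed.} By \eqref{S}, $W=j(\eta)\sinh u$ between consecutive zeros of $\cn\xi$. The function $j$ is the same on both sides of such a zero, because $W$ is smooth and $\sinh u$ vanishes simply. Let $u_0$ and $v_0$ be the traces on $\eta=0$. Differentiating this identity and \eqref{sep} in $\eta$, and using $q(0)=0$, $q'(0)=k'$ and harmonicity, we obtain
$$
u_0''+k'\sinh u_0=0,\qquad v_0''+k'v_0\cosh u_0\in\spn\{\sinh u_0\}.
$$
Since $v_0$ determines $v$, it remains to show that not all solutions of $y''+k'y\cosh u_0=0$ have period $4K$.

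The function $u_0$ is even, positive on $[0,K)$, and satisfies $u_0(\xi+2K)=-u_0(\xi)$. So the coefficient has period $2K$, and the solution $u_0'$ shows that the monodromy matrix over $2K$ has the double eigenvalue $-1$. If all solutions had period $4K$, this matrix would be minus the identity. The even solution with $y(0)=1$ would then vanish at $K$. It would be positive on $[0,K)$ by Sturm's separation theorem, since $0$ and $2K$ are consecutive zeros of $u_0'$. But then
$$
0=\big[yu_0'-y'u_0\big]_0^K=k'\int_0^Ky\,(u_0\cosh u_0-\sinh u_0)\,d\xi>0 .
$$
This contradiction proves the lemma.
\end{proof}

As a consequence, each wave is a nondegenerate local minimizer of length among the surfaces with the same area and conformal modulus.

\begin{proposition}\label{proppos}
At any wave \eqref{wave}, the form $\partial_g^2J$ is coercive on
$$
\mathcal N=\{\delta g\in L_0^2;\ \partial_g\M\,\delta g=0,\ \im\widehat{\delta g}(1)=0\}.
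$$
\end{proposition}
\begin{proof}
Fix $h$, and let $k$ vary in the interval $(0,k_h)$ on which $b>h$. Write $g_k$, $\mathcal Q_k$ and $\mathcal N_k$ for the wave, the form and the subspace. The two functionals defining $\mathcal N_k$ are independent, as one sees by testing them on $\partial_kg_k$ and $\partial_\alpha g_k$. Hence
$$
\mu(k)=\inf\{\mathcal Q_k(\delta g,\delta g);\ \delta g\in\mathcal N_k,\ \|\delta g\|=1\}
$$
is continuous. We must show that it is positive.

Near $g=0$, the formulas \eqref{func} give
$$
\ell=1+2\sum_{n\ne0}\tanh^2(nh)|\widehat g(n)|^2+O(\|g\|^3),\quad \M=h+4\sum_{n\neq0}\frac{\tanh nh}{n}|\widehat g(n)|^2+O(\|g\|^3).
$$
As $k\to0$, we have $2P\to\tanh h$, $g_k\to0$ and $g_k/\widehat{g_k}(1)\to2\cos\alpha$. So the orthogonal projection onto $\mathcal N_k$ converges in norm to the projection onto the modes $|n|\geq2$, and $\mathcal Q_k$ converges in norm to the multiplier with symbol
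$$
\frac{4\tanh nh}{n}\,(n\tanh nh-\tanh h).
$$
This symbol has a positive lower bound on $|n|\geq2$. Thus $\mu(k)>0$ for small $k$.

Suppose that $\mu(k)=0$ for some $k$. The form $\mathcal Q_k$ is the sum of the coercive form $2\la|\delta F|^2\ra/N$ and a compact form. Indeed, $\partial_g^2N$ is compact, $2\pi N^2\M=\iint|f|^4$, and the second variation of this integral is bounded by $C\iint|\delta f|^2\leq C\|\delta g\|_{H^{-1/2}}^2$. A weak limit of a minimizing sequence therefore gives a nonzero $\delta g\in\mathcal N_k$ such that $\mathcal Q_k(\delta g,\cdot)=0$ on $\mathcal N_k$. By translation invariance, $\partial_\alpha g_k$ lies in the kernel of $\mathcal Q_k$. Hence $\mathcal Q_k(\delta g,\cdot)=0$ on $\ker\partial_g\M=\mathcal N_k\oplus\R\,\partial_\alpha g_k$.

Let $v=\re(\delta Z_\alpha/Z_\alpha)\in L^2$ be the corresponding variation of $\tau$. Differentiating \eqref{dJ} at the wave, we get
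$$
\mathcal Q_k(\delta g,\delta_2g)=\la\nu_2e^\tau\mathcal Lv\ra
$$
for smooth $\delta_2g$. This holds first for smooth $\delta g$, and then by density in the sense of distributions. By Lemma \ref{lemavar}, the right side vanishes for all smooth $\nu_2$ with $\la\nu_2\ra=\la\nu_2e^{2\tau}\ra=0$. So $\mathcal Lv\in\spn\{e^\tau,e^{-\tau}\}$. The function $\delta z_w/z_w$ is real on $\R$ and is therefore determined by $v$. Thus Lemma \ref{lemakey} yields
$$
\delta z_w=a_0z_w+a_1z_{ww}+a_2\partial_kz_w .
$$
Taking means gives $a_0=0$, so $\delta g=a_1\partial_\alpha g_k+a_2\partial_kg_k$. Since $\partial_km>0$, the first constraint gives $a_2=0$. The second then gives $a_1=0$. This is a contradiction.
\end{proof}

\section{Lyapunov function and orbital stability}\label{sec3}

In this section $\phi$ is any wave satisfying $(H_0)$, and $\mathcal O_\phi=\{T_r\phi;\ r\in\R\}$ is its orbit. The functionals $\M'(\phi)$ and $\I'(\phi)$ are independent, since $\M'(\phi)\ne0$ by \eqref{var} and only $\I'(\phi)$ is nonzero on $(0,0,\chi)$. Moreover,
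\begin{equation}\label{split}
G''(\phi)(\partial_\alpha\phi,\cdot)=0,\qquad \Y=\Z\oplus\R\,\partial_\alpha\phi .
\end{equation}
By a solution we mean a family of physical states which solves \eqref{ww} on an interval $[0,t_*)$ and is $C^1$ in time with values in every $X^s$.

We recall the Hamiltonian form of \eqref{ww}; see \cite{zak} and \cite{bo}. For a variation $\zeta$ of a physical state $U$, let $\delta\varphi=\delta\psi-\nabla\varphi\cdot\delta Z$ be the variation of the potential at fixed position. Define
\begin{equation}\label{omega}
\begin{split}
\omega_U(\zeta_1,\zeta_2)&=\frac1{2\pi}\int_\Gamma(\delta_1n\,\delta_2\varphi-\delta_2n\,\delta_1\varphi)\,ds\\
&=\big\la\delta_2\psi\im(\overline{Z_\alpha}\,\delta_1Z)-\delta_1\psi\im(\overline{Z_\alpha}\,\delta_2Z)-\psi\,\partial_\alpha\im(\overline{\delta_1Z}\,\delta_2Z)\big\ra .
\end{split}
\end{equation}
By Green's formula,
$$
2\pi\,\delta\E=\int_\Gamma\Big(\partial_n\varphi\,\delta\varphi+\big(\tfrac12|\nabla\varphi|^2+\varkappa\big)\delta n\Big)ds,\qquad 2\pi\,\delta\I=\int_\Gamma(n_1\delta\varphi+\varphi_x\delta n)\,ds .
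$$
The translation $-\partial_\alpha U$ has $\delta n=n_1$ and $\delta\varphi=-\varphi_x$. Hence
\begin{equation}\label{ham}
\omega_U(U_t,\cdot)=\E'(U)-B(t)\M'(U),\qquad \omega_U(\partial_\alpha U,\cdot)=-\I'(U),
\end{equation}
where the first identity expresses the two conditions on $\Gamma(t)$ in \eqref{ww}. At the smooth state $\phi$, the form $\omega_\phi$ is bounded on $X$. Linearizing \eqref{ham} in the moving frame, we see that the normal modes $e^{\lambda t}\zeta$ of finite energy are the nonzero, possibly complex, solutions of
\begin{equation}\label{mode}
\zeta\in X_0:=\ker\M'(\phi),\qquad \lambda\,\omega_\phi(\zeta,\cdot)=G''(\phi)(\zeta,\cdot)\ \mbox{ on }X_0 .
\end{equation}

\begin{definition}\label{def}
We say that $\phi$ is
\begin{itemize}
\item[(i)] conditionally orbitally stable if there are $\delta,C>0$ such that every solution with $\dist_X(U(0),\mathcal O_\phi)<\delta$ satisfies
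$$
\dist_X(U(t),\mathcal O_\phi)\leq C\dist_X(U(0),\mathcal O_\phi),\qquad 0\leq t<t_*;
$$
\item[(ii)] spectrally unstable if \eqref{mode} has a nonzero solution with $\re\lambda>0$, and spectrally stable otherwise;
\item[(iii)] orbitally unstable if there are $\ve>0$ and physical states converging to $\phi$ in every $X^s$, none of which generates a solution that exists and satisfies $\dist_{X^4}(U(t),\mathcal O_\phi)<\ve$ for all $t\geq0$.
\end{itemize}
\end{definition}

The constants in (i) do not depend on $t_*$ or on any higher norm of the solution.

For $U$ near $\mathcal O_\phi$, put $r(U)=-\arg\widehat g(1)$ and $\zeta(U)=T_{-r(U)}U-\phi\in X_\perp$. Then
\begin{equation}\label{phase}
\dist_X(U,\mathcal O_\phi)\leq\|\zeta(U)\|\leq C\dist_X(U,\mathcal O_\phi),
\end{equation}
and the same holds in $X^4$. In fact, after a translation we may suppose that $\phi$ is the point of the orbit closest to $U$. Then $|r(U)|\leq C\|U-\phi\|$, and \eqref{phase} follows because $\phi$ is smooth.

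The next lemma is the penalization argument of \cite{anp} and \cite{st}.

\begin{lemma}\label{lemapen}
Let $Q_1,\dots,Q_j$ be smooth functions near $\phi$ which vanish at $\phi$. Suppose that $G''(\phi)$ is coercive on $X_\perp\cap\bigcap_i\ker Q_i'(\phi)$. Then there are $\sigma,c_0>0$ such that
$$
G(\phi+\zeta)-G(\phi)+\sigma\sum_iQ_i(\phi+\zeta)^2\geq c_0\|\zeta\|^2
$$
for all small $\zeta\in X_\perp$.
\end{lemma}
\begin{proof}
Write $\zeta=\zeta_0+\zeta_1$, with $\zeta_0$ in the given subspace and $\zeta_1$ in a finite-dimensional complement. Then $\|\zeta_1\|^2\leq C\sum_i(Q_i'(\phi)\zeta)^2$. By Young's inequality, $G''(\phi)(\zeta,\zeta)\geq c_1\|\zeta_0\|^2-C\|\zeta_1\|^2$ with $c_1>0$. So, for large $\sigma$, the Hessian of the left side at $\zeta=0$ is coercive on $X_\perp$. Its value and first derivative vanish there, and Taylor's formula applies.
\end{proof}

\begin{theorem}\label{teostab}
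Under $(H_0)$ and $(H_1)$, the wave $\phi$ is conditionally orbitally stable and spectrally stable.
\end{theorem}
\begin{proof}
Consider
$$
V(U)=G(U)-G(\phi)+\sigma\big(\M(U)-\M(\phi)\big)^2+\sigma\big(\I(U)-\I(\phi)\big)^2 .
$$
This function is conserved and translation invariant. By Lemma \ref{lemapen}, \eqref{phase} and $V'(\phi)=0$, there are $\sigma,\ve>0$ and $C>1$ such that
$$
C^{-1}\dist_X(U,\mathcal O_\phi)^2\leq V(U)\leq C\dist_X(U,\mathcal O_\phi)^2
$$
whenever the distance is at most $\ve$. Take $\delta=\ve/(2C)$. As long as the distance of $U(t)$ is at most $\ve$, it is at most $C$ times its initial value, and hence less than $\ve/2$. By continuity, this holds on all of $[0,t_*)$.

Now let $\zeta$ solve \eqref{mode} with $\re\lambda\neq0$, the forms being extended bilinearly. Testing with $\partial_\alpha\phi$ gives $\I'(\phi)\zeta=0$. The number $G''(\phi)(\zeta,\overline\zeta)$ is real and $\omega_\phi(\zeta,\overline\zeta)$ is imaginary, so both vanish. By $(H_1)$ and \eqref{split}, $\zeta=a\,\partial_\alpha\phi$. Then \eqref{mode} says that $\lambda a\,\I'(\phi)=0$ on $X_0$, so $a=0$.
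\end{proof}

\begin{theorem}\label{teoinst}
Under $(H_0)$ and $(H_2)$, the wave $\phi$ is spectrally unstable and orbitally unstable.
\end{theorem}
\begin{proof}
We write $G''=G''(\phi)$ and $\omega=\omega_\phi$.

\emph{Step 1: $\omega$ has trivial kernel on $\Z$.} Suppose first that $\zeta\in X_0$ and $\omega(\zeta,\cdot)=0$ on $X_0$. Testing with variations of $\psi$ alone shows that $\nu e^{2\tau}$ is constant. Its mean is zero, so $\nu=0$ and $(\delta g,\delta h)=0$ by Lemma \ref{lemavar}. By the same lemma, $\delta\psi$ is then orthogonal to all smooth functions of mean zero. Thus $\zeta=0$.

Next let $\zeta\in\Z$ and $\omega(\zeta,\cdot)=0$ on $\Z$. By \eqref{ham} and \eqref{split}, this functional vanishes on $\Y$, so it equals $a\,\I'(\phi)$ on $X_0$ for some $a$. The previous paragraph gives $\zeta=-a\,\partial_\alpha\phi$, and hence $\zeta=0$.

\emph{Step 2: a growing mode.} By $(H_2)$ and Step 1, the identity $G''(\mathcal T\zeta,\cdot)=\omega(\zeta,\cdot)$ defines a bounded injective operator $\mathcal T$ on $\Z$. The complexification of $\Z$, with the form $G''(\zeta_1,\overline{\zeta_2})$, is a Pontryagin space with one negative square, on which $i\mathcal T$ is self-adjoint. Pontryagin's invariant subspace theorem \cite[Chapter IX]{bognar} states that a self-adjoint operator on such a space has a nonpositive eigenvector. So there is $\zeta\neq0$ with
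$$
\mathcal T\zeta=\mu\zeta,\qquad \mu\neq0,\qquad G''(\zeta,\overline\zeta)\leq0 .
$$
Also $\mu G''(\zeta,\zeta)=\omega(\zeta,\zeta)=0$. Hence $G''\leq0$ on the span of $\re\zeta$ and $\im\zeta$. By $(H_2)$ this span is a line, so $\mu$ is real and we may take $\zeta$ real.

Put $\lambda=1/\mu$. The functional $G''(\zeta,\cdot)-\lambda\omega(\zeta,\cdot)$ vanishes on $\Y$, so it equals $a\,\I'(\phi)$ on $X_0$. By \eqref{ham}, $\zeta-(a/\lambda)\partial_\alpha\phi$ is a nonzero solution of \eqref{mode}. The reflection $(g,h,\psi)\mapsto(g(-\cdot),h,-\psi(-\cdot))$ preserves $\phi$, $\M$ and $G$, and changes the sign of $\omega$. Therefore $-\lambda$ is an eigenvalue too, and $\phi$ is spectrally unstable.

\emph{Step 3: the initial data.} By density, there is a smooth $\Phi\in\Z$ with $G''(\Phi,\Phi)<0$. Using the implicit function theorem with two smooth correction directions, we find physical states $U_s=\phi+s\Phi+O(s^2)$ with the same $\M$ and $\I$ as $\phi$. For small $s\neq0$,
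$$
e_s:=G(\phi)-G(U_s)=-\tfrac12s^2G''(\Phi,\Phi)+O(s^3)>0 .
$$
Suppose that $U_s$ generates a global solution which stays within $\ve$ of $\mathcal O_\phi$ in $X^4$. Let $r(t)$ be a continuous choice of $r(U(t))$, and put
$$
\zeta(t)=\zeta(U(t)),\qquad a(t)=G''(\Phi,\zeta(t)).
$$
By $(H_2)$, the restriction of $G''$ to $\{\zeta\in\Z;\ G''(\Phi,\zeta)=0\}$ is nonnegative and invertible, hence coercive. Apply Lemma \ref{lemapen} with the three functions $\M-\M(\phi)$, $\I-\I(\phi)$ and $U\mapsto G''(\Phi,U-\phi)$. For small $\ve$, we obtain
\begin{equation}\label{cone}
\sigma a(t)^2\geq c_0\|\zeta(t)\|^2+e_s,\qquad t\geq0 .
\end{equation}

\emph{Step 4: a monotone quantity.} By \eqref{ham}, the state $\widetilde U=\phi+\zeta$ satisfies
\begin{equation}\label{moving}
\omega_{\widetilde U}(\zeta_t,\cdot)=G'(\widetilde U)-(B-B_0)\M'(\widetilde U)-(\dot r-c)\I'(\widetilde U).
\end{equation}
System \eqref{ww} determines $(U_t,B)\in X^1\times\R$ as a continuous function of $U\in X^4$ near $\phi$. Indeed, the kinematic condition says that $U_t$ has $\nu=e^{-2\tau}\Lambda_h\psi\in H^3$. This determines $(g_t,h_t)\in H^2_0\times\R$ as in Lemma \ref{lemavar}. Bernoulli's condition and $\la\psi_t\ra=0$ then give $\psi_t$ and $B$. At $\phi$ the result is $(-c\,\partial_\alpha\phi,B_0)$. Since $\dot r=-\im(\widehat{g_t}(1)/\widehat g(1))$, it follows that
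$$
\|\zeta_t\|_{X^1}+|B-B_0|+|\dot r-c|=o(1)\qquad\mbox{as }\ve\to0,
$$
uniformly in $t$ and $s$.

On our neighborhood $F$ is uniformly bounded. So, for variations bounded in $X^1$, the functions $Z-\alpha$ and $\delta Z$ depend in $H^1$ on the state in a Lipschitz way for the norm of $X$. The second line of \eqref{omega} then gives
$$
|(\omega_{\widetilde U}-\omega)(\zeta_t,\Phi)|\leq C\|\zeta\|\,\|\zeta_t\|_{X^1}.
$$
Furthermore, $G'(\widetilde U)\Phi=a+O(\|\zeta\|^2)$, while $\M'(\widetilde U)\Phi$ and $\I'(\widetilde U)\Phi$ are $O(\|\zeta\|)$. Testing \eqref{moving} with $\Phi$, we arrive at
$$
\frac d{dt}\,\omega(\zeta,\Phi)=a+o(1)\|\zeta\| .
$$
By \eqref{cone}, we can fix $\ve$, independently of $s$, so that the last term is at most $|a|/2$ in absolute value. Also $|a|\geq(e_s/\sigma)^{1/2}$, so $a$ keeps its sign. Hence $\omega(\zeta,\Phi)$ is unbounded. This is impossible, since $\|\zeta\|\leq C\ve$.
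\end{proof}

\section{Sufficient conditions for stability and instability}\label{sec4}

We return to the waves $\phi_{d,k}$. By Lemma \ref{lemawave}, the physical ones satisfy $(H_0)$.

\begin{proposition}\label{propcrit}
The wave $\phi_{d,k}$ satisfies $(H_1)$ if $I_d'(k)>0$, and $(H_2)$ if $I_d'(k)<0$.
\end{proposition}
\begin{proof}
Parametrize the branch of depth $d$ by $m=d-h$, which increases with $k$, and let $e=\frac d{dm}(g,h)$. The second component of $e$ is $-1$, and $\M'e=0$. Differentiating the identity $\ell'-P\M'+R\,dh=0$ along the branch, we get
\begin{equation}\label{Je}
J''\big(e,(\delta g,\delta h)\big)=-c\,\frac{dc}{dm}\,\delta h\qquad\mbox{whenever }\delta\M=0 .
\end{equation}
A vector $\zeta\in\ker\M'(\phi)$ has a unique decomposition
$$
(\delta g,\delta h)=te+(g_0,0),\qquad \delta\psi-c\,\delta\chi=s\chi+\psi_0,
$$
with $s,t\in\R$, $g_0\in\ker\partial_g\M$ and $(\psi_0,\chi)_h=0$. Since $\I=(\psi-c\chi,\chi)_h+c(\M-h)$ and $\|\chi\|_h^2=m$, we have $\I'(\phi)\zeta=sm+ct$. So $\zeta\in\Y$ exactly when $s=-ct/m$. For such $\zeta$, \eqref{square} and \eqref{Je} give
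\begin{equation}\label{diag}
\begin{split}
G''(\phi)(\zeta,\zeta)&=\|\psi_0\|_h^2+\partial_g^2J(g_0,g_0)+\Big(\frac{c^2}m+c\,\frac{dc}{dm}\Big)t^2\\
&=\|\psi_0\|_h^2+\partial_g^2J(g_0,g_0)+\frac cm\,\frac{d(cm)}{dm}\,t^2 .
\end{split}
\end{equation}
The map $\zeta\mapsto(\psi_0,g_0,t)$ is an isomorphism on $\Y$. Since the first component of $e$ is even, $\zeta\in\Z$ if and only if $g_0\in\mathcal N$. By Proposition \ref{proppos}, the first two terms in \eqref{diag} are then coercive in $(\psi_0,g_0)$. The coefficient of $t^2$ has the sign of $I_d'(k)$.
\end{proof}

Together with Theorems \ref{teostab} and \ref{teoinst}, this proves our main result.

\begin{theorem}\label{main}
Let $d>0$ and $k\in(0,1)$, and suppose that the wave $\phi_{d,k}$ is physical.
\begin{itemize}
\item[(i)] If $I_d'(k)>0$, then $\phi_{d,k}$ is conditionally orbitally stable and spectrally stable.
\item[(ii)] If $I_d'(k)<0$, then $\phi_{d,k}$ is orbitally unstable and spectrally unstable, with a real positive eigenvalue.
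\end{itemize}
\end{theorem}

\subsection{Applications}
To determine the sign of $I_d'$, we use $h$ and $b$ as independent variables. Put
$$
\Sigma(b)=\frac{4KE}{\pi^2}=\sum_{j\in\mathbb Z}\frac1{\cosh^2jb},\qquad L(t)=(\log\tanh t)'=\frac2{\sinh2t}.
$$
Note that $\Sigma\geq1$, $\Sigma'<0$, and $L$ is decreasing with $L(t)\leq1/t$. By \eqref{rho},
$$
m=\sum_{n\geq1}m_n,\qquad m_n=\rho_n^2\,\frac{\sinh2nh}n,\qquad \rho_n=\frac{2n}{\Sigma\sinh nb}.
$$
Therefore
\begin{equation}\label{mder}
\partial_hm=\sum_{n\geq1}2n\,m_n\coth2nh,\qquad -\partial_bm=\sum_{n\geq1}m_n\Big(2n\coth nb+\frac{2\Sigma'}\Sigma\Big),
\end{equation}
and both quantities are positive by Lemma \ref{lemawave}. The product expansions of the theta functions give $2K\sqrt{k'}/\pi=\prod_{j\ge1}\tanh^2jb$ and
$$
\sqrt{k'}\sn(\eta_0,k')=\tanh h\prod_{j\geq1}\tanh(jb+h)\tanh(jb-h).
$$
Thus $c^2=\Sigma^{-1}\tanh h\prod_{j\geq1}\tanh(jb+h)\tanh(jb-h)\tanh^6jb$. For $\Pi=\log c^2$ we obtain
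\begin{equation}\label{cder}
\begin{split}
\Pi_h&=L(h)+\sum_{j\geq1}\big(L(jb+h)-L(jb-h)\big),\\
\Pi_b&=-\frac{\Sigma'}\Sigma+\sum_{j\geq1}j\big(L(jb+h)+L(jb-h)+6L(jb)\big).
\end{split}
\end{equation}
Along a branch of fixed depth, $dh/dm=-1$ and $db/dm=(1+\partial_hm)/\partial_bm$. Hence $d(cm)/dm=c(1-\Xi/2)$, where,with $\Theta=-m\Pi_b/\partial_bm>0$,
\begin{equation}\label{Xi}
\Xi=m\Pi_h+\Theta(1+\partial_hm)=m(\Pi_h+\Pi_b)+\Theta(1+\partial_hm+\partial_bm).
\end{equation}
So $I_d'(k)$ has the sign of $2-\Xi$.

We also note that a wave with $\re Z_\alpha\geq0$ is physical. Indeed, $\re z_w$ is then positive in $\overline{D_h}$ except at isolated boundary points, and integration along segments shows that $z$ is injective. This applies whenever $h\leq b/2$. In fact, $|\sn s|^2=1/k$ on the lines $\im s=\pm K'/2$, so the maximum principle gives $\re\dn^2s\geq1-k$ between them.

\subsubsection{Moderate moduli and deep channels}

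\begin{corollary}\label{corostab}
For every $d>0$, each physical wave with $k^2\leq1/2$ satisfies $I_d'(k)>0$ and is conditionally orbitally stable. If $d\geq2\pi$, the branch contains a first nonphysical wave and all waves before it are conditionally orbitally stable. Some of them overhang.
\end{corollary}
\begin{proof}
The condition $k^2\leq1/2$ means that $b\geq\pi$. Using $\epsilon=e^{-2b}<0.00187$, we get
\begin{equation}\label{num}
\begin{gathered}
\Sigma\leq1+\frac{8\epsilon}{1-\epsilon}<1.016,\qquad |\Sigma'|\leq\frac{16\epsilon}{(1-\epsilon)^2}<0.031,\\
\rho_1^2\leq\frac4{\sinh^2\pi}<0.031,\qquad \sum_{j\geq1}jL(jb)\leq\frac{4\epsilon}{(1-\epsilon^2)(1-\epsilon)^2}<0.0076 .
\end{gathered}
\end{equation}

A physical wave has $\re Z<\pi$ on $(0,\pi)$. Otherwise $\re Z(\alpha)=\pi$ at some such point, and $Z(2\pi-\alpha)=Z(\alpha)$ by symmetry. Therefore
$$
\pi+\pi\rho_1\cosh h=\int_0^\pi\re Z\,\sin\alpha\,d\alpha<2\pi,
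$$
and $\rho_1e^h<2$. Put $A=e^{h-b}$. As $\rho_1>4e^{-b}/\Sigma$, we obtain $A<\Sigma/2$, so $A^2<0.26$. The inequalities $\rho_n\leq n\rho_1e^{-(n-1)b}$ and $\sinh2nh\leq ne^{2(n-1)h}\sinh2h$ now give
\begin{equation}\label{mbound}
m<\frac2{(1-A^2)^2}<3.66,\qquad \max\Big\{\frac m{\sinh2h},\sum_{n\geq1}\rho_n^2\Big\}\leq\rho_1^2\,\frac{1+A^2}{(1-A^2)^3}<0.1 .
\end{equation}
By \eqref{mder} and $\coth nb>1$,
$$
-\partial_bm\geq(2-2|\Sigma'|)m>1.9\,m,\qquad \partial_hm+\partial_bm\leq2\sum_{n\geq1}\rho_n^2e^{-2nh}+2|\Sigma'|m<0.5 .
$$
In \eqref{cder}, use $L(jb+h)\leq L(jb)$ and, for $j\geq2$, $L(jb-h)\leq L((j-1)b)$. Since $|\Sigma'|+9\sum jL(jb)<0.1$ by \eqref{num}, we find
$$
\Pi_h+\Pi_b<L(h)+0.1,\qquad \Pi_b<L(b-h)+0.1=\frac{4A^2}{1-A^4}+0.1<1.22 .
$$
Thus $\Theta<0.65$, and the second expression in \eqref{Xi} yields
$$
\Xi<0.2+0.37+0.65\cdot1.5<2 .
$$
This proves the first assertion.

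If $k^2=1/2$ and the wave is physical, then $d=h+m<\pi+\frac12\log0.26+3.66<2\pi$. On the other hand, waves with small $k$ are physical because $h<d\leq b/2$, and being physical is an open condition. So, for $d\geq2\pi$, there is a first nonphysical wave, and it has $k^2\leq1/2$. If all earlier waves had $\re Z_\alpha\geq0$, so would this one, and it would be physical.
\end{proof}

\subsubsection{Large waves in shallow channels}

\begin{corollary}\label{coroinst}
For every $d>0$, we have $I_d'(k)<0$ for $k$ close to $1$, and $I_d'$ has finitely many zeros. If $d<\pi^2/4$, the waves with $k$ close to $1$ are physical, their profiles are graphs, and they are spectrally and orbitally unstable.
\end{corollary}
\begin{proof}
Let $\theta=h/b\in(0,1)$. We can write
$$
m=\Big(\frac2{b\Sigma}\Big)^2\,b\sum_{n\geq1}\mathcal F_\theta(nb),\qquad \mathcal F_\theta(t)=\frac{t\sinh2\theta t}{\sinh^2t}.
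$$
As $k\to1$, we have $b\to0$ and $b\Sigma\to2$. For fixed $\theta$, the right side thus tends to $\mathcal D(\theta)=\int_0^\infty\mathcal F_\theta\,dt$. The function $\mathcal D$ is continuous and increases strictly from $0$ to $\infty$, with
$$
\mathcal D(1/2)=\int_0^\infty\frac{t\,dt}{\sinh t}=\frac{\pi^2}4 .
$$
Along the branch, $m=d-h\to d$. Since $m$ is increasing in $\theta$ at fixed $b$, it follows that $\theta\to\mathcal D^{-1}(d)\in(0,1)$.

We have $\coth nb\leq2\coth2nb\leq2\coth2nh$, so \eqref{mder} gives $-\partial_bm\leq2\partial_hm$. By the first expression in \eqref{Xi},
$$
\Xi\geq m\big(\Pi_h+\tfrac12\Pi_b\big).
$$
From \eqref{cder} and $L(jb+h)\geq L((j+2)b-h)$ for $j\geq0$, we get
$$
\Pi_h\geq-L(b-h)\geq-\frac1{(1-\theta)b},\qquad \Pi_b\geq6\sum_{1\le j\leq1/b}jL(jb)\geq\frac{c_2}{b^2},
$$
for some $c_2>0$ and all small $b$. Hence $\Xi\to\infty$, and $I_d'<0$ near $k=1$. By Corollary \ref{corostab}, $I_d'>0$ near $k=0$. Since $I_d$ is analytic, $I_d'$ has finitely many zeros.

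Finally, if $d<\pi^2/4$, then $h<b/2$ for $k$ close to $1$. These waves are physical graphs, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
By reflection in the bed, these waves are Kinnersley's symmetric waves on a fluid sheet. Theorem \ref{main} shows that, when $I_d'(k)>0$, a growing mode of the sheet with the period of the wave, such as those sought in \cite{bp}, cannot be symmetric about the centerline.
\end{remark}

\section{Extension to capillary-gravity waves}\label{sec5}

We now add the term $\gamma y$ to the left side of Bernoulli's condition in \eqref{ww}, where $\gamma$ is the gravitational constant. The energy becomes
$$
\E+\frac\gamma2\big\la(\im Z)^2\re Z_\alpha\big\ra,
$$
which is smooth on $\{U\in X;\ h>0\}$ by Lemma \ref{lemasmooth}. With this energy, \eqref{ham} and all the arguments of Section \ref{sec3} remain valid.

\begin{theorem}
Let $\phi_{d,k}$ be physical, with $I_d'(k)\neq0$. For small $|\gamma|$, there is a physical capillary-gravity traveling wave $\phi^\gamma$ of mean depth $d$, with $\phi^\gamma\to\phi_{d,k}$ in $X$ as $\gamma\to0$, to which the conclusions of Theorem \ref{main} apply.
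\end{theorem}
\begin{proof}
Keep $h$ fixed and consider the system
$$
\Lambda_h\tau-Pe^\tau+Re^{-\tau}+\gamma e^\tau\im Z=0,\qquad \M(g,h)=d,
$$
for $P,R\in\R$ and even $g\in H_0^4$. We view the first equation in the space of even periodic $H^3$ functions. The linearization at $\phi_{d,k}$ and $\gamma=0$ is
$$
(\delta g,\delta P,\delta R)\mapsto\big(\mathcal Lv-e^\tau\delta P+e^{-\tau}\delta R,\ \partial_g\M\,\delta g\big),\qquad v=\delta\tau .
$$
The map $\delta g\mapsto v$ is injective. Its range in the even $H^4$ functions has codimension one, the only restriction being $\la\delta z_w\ra=0$. Since $\mathcal L$ is Fredholm of index zero, so is the linearization. It is injective by Lemma \ref{lemakey} and the last paragraph of the proof of Proposition \ref{proppos}.

The implicit function theorem therefore gives a solution for small $|\gamma|$, depending continuously on $\gamma$. It is smooth, because $\tau\in H^s$ implies $\Lambda_h\tau\in H^s$ by the equation. With $c=\sqrt{2R}$ and $\psi=c\chi$, we obtain a wave $\phi^\gamma$ satisfying $(H_0)$.

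The form $G''(\phi^\gamma)$ and the functionals $\M'(\phi^\gamma)$ and $\I'(\phi^\gamma)$ depend continuously on $\gamma$ in norm. The three functionals defining $\Z$ are independent, and $(H_1)$ and $(H_2)$ are preserved under such small perturbations. The result follows from Proposition \ref{propcrit} and Theorems \ref{teostab} and \ref{teoinst}.
\end{proof}

\end{document}
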